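\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\sing}{{\mathfrak S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fu}{{\mathfrak u}}

\begin{document}
\title{A sum of squares not divisible by any prime in a given set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $P$ of primes, let $S(P)$ be the least number of squares, none divisible by a prime in $P$, that suffices to represent every positive integer. Kim and Oh computed $S(\{p\})$ for each prime $p$. We show that there are absolute constants $c,y>0$ such that their values $6,5,4$ for $p=3$, $p=5$, $p\ge7$ do not change when an arbitrary set of primes greater than $y$ is added to $\{p\}$, provided that at least $x^{1-c/\log\log x}$ integers up to $x$ remain available for each $x>y$. In particular, four squares can suffice for every positive integer even though $P$ contains almost all primes.
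\end{abstract}

\maketitle

\section{Introduction}

Lagrange showed in 1770 that four squares suffice to represent any positive integer, and one may ask how far the squares can be restricted before this fails. Kim and Oh \cite{ko} forbade the multiples of a prime $p$. Writing $S(p)$ for the number of squares that is then needed, they obtained
\begin{equation}\label{kimoh}
S(2)=10,\quad S(3)=6,\quad S(5)=5,\quad S(p)=4\ \ (p\ge7),
\end{equation}
and they found that only $79$ requires five squares when $p=5$. Later, Chae et al.\ \cite{ch} solved the problem in which a single square is forbidden, and D.~Kim \cite{dk} studied squares of integers from a residue class.

Stronger restrictions have been considered for large integers $n$. Kloosterman's method \cite{kl} handles any fixed finite set of forbidden primes, with a threshold for $n$ that depends on the set. Br\"udern and Fouvry \cite{bf} excluded the primes below a small power of $n$, and Blomer, Br\"udern and Dietmann \cite{bbd} excluded those above $n^{365/1184+o(1)}$ (see also \cite{wa}). Recently, Green and Peluse \cite{gp} proved that every large $n\equiv4\pmod{24}$ is a sum of four squares of primes, and Zhao \cite{zh} proved that five squares of elements of a set of lower density greater than $5/6$ represent all large integers.

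In this article, we forbid an arbitrary set $P$ of primes, finite or infinite, and still ask for a representation of \emph{every} positive integer. Let $A$ be the set of positive integers having no prime factor in $P$. Let $A(x)$ and $\pi_P(x)$ count the elements of $A$ and of $P$ up to $x$, and let $S(P)$ be the least $k$ for which each positive integer is a sum of at most $k$ squares of elements of $A$. We prove that there are absolute constants $c>0$ and $y$ with the following property. If $P$ has at most one element $p\le y$, and
\begin{equation}\label{dense}
A(x)\ge x^{1-c/\log\log x}\quad\text{for all } x>y,
\end{equation}
then
$$
S(P)=6\ \text{ if } p=3,\qquad S(P)=5\ \text{ if } p=5,\qquad S(P)=4\ \text{ if } 2,3,5\notin P.
$$
For $p=5$, the only integer requiring five squares is still $79$. For $p=2$, we obtain $S(P)\in\{10,11\}$. No regularity of $P$ is assumed. For instance, \eqref{dense} holds as soon as $x/(\log x)^{100}$ of the primes up to $x$ lie outside $P$ for each $x>y$. As a special case, every positive integer is a sum of at most four squares coprime to a large integer $m$ whenever all prime factors of $m$ exceed $\exp(C(\log\log\log m)^2)$, where $C$ is an absolute constant.

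In fact, many small primes may be forbidden as well. Let $0\le\eta<1/2$ and $\kappa\ge0$, let $y$ be large in terms of them, and suppose that $P$ satisfies \eqref{dense} and
\begin{equation}\label{small}
\pi_P(x)\le\eta\,\pi(x)+\kappa\quad\text{for all } x\le y.
\end{equation}
We call $n$ \emph{admissible} if $8\nmid n$, if $n\equiv4\pmod 8$ when $2\in P$, and if $n\equiv1\pmod3$ when $3\in P$. We prove that every admissible $n\ge y$ is a sum of four squares of elements of $A$, and we deduce that $S(P)=S(P\cap[2,y])$ if $2\notin P$. The values displayed above then follow from \eqref{kimoh}. The bound $1/2$ in the first statement is best possible. We do not know the optimal form of \eqref{dense} (see Remark \ref{limit}), and we have not computed $c$ or $y$.

The proof compares a weight supported on $A$ with an approximation built from Ramanujan sums, similar to Heath-Brown's model for the primes \cite{hb}. The comparison uses an average over Gaussian divisors that is controlled by the Gowers $U^3$-norm. This device is taken from \cite[Proposition 1.2]{gp}, where related work of Ding, Li, Liu, Sun and Zhao, and of Sun, is also mentioned. Our main task is to construct the weight and to show that the main term is positive, although $A$ may be badly distributed to infinitely many moduli.

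Throughout, $\ell$ is a prime, $\tau$ is the divisor function, $\omega$ counts distinct prime factors, $c_q$ is Ramanujan's sum, $e(\theta)=e^{2\pi i\theta}$, and $\lambda(x)=\log x/\log\log x$. Unless stated otherwise, $\chi$ is a primitive Dirichlet character of conductor $f=f_\chi$, possibly $\chi=1$. We write $\langle\Phi\rangle$ for the mean value of a periodic function, and $\pr$, $\E$ for probability and expectation. We put $\ve=10^{-4}$, take a small absolute constant $\delta\le1/50$, to be fixed in Proposition \ref{main}, and set
$$
\delta'=10^{-6}\delta,\qquad c=\delta'/2000 .
$$
An integer $k$ is chosen large in terms of $\eta,\kappa$, and $w=k^{100}$. Then $z$ is chosen large in terms of $k$, and finally $y$ is any number that is large in terms of $z$. In Sections 2--4, we assume \eqref{dense} and \eqref{small}, we let $n\ge y$ be admissible, and we put
$$
X=\sqrt n,\qquad M=\exp(20c\lambda(X))=X^{o(1)}.
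$$
Implied constants never depend on $P$, $n$ or $y$. They may depend on $\eta,\kappa,k,z$ unless we say otherwise. For standard facts on Gauss sums, Kloosterman sums and the large sieve, we refer to \cite{ik}.

\section{A random integer not divisible by any prime in $P$}

In this section, we construct a random element of $A$ of size about $X$ that has independent factors of all orders of magnitude.

\begin{lem}\label{block}
For any $Z\ge w^2$, there are $Y\in[Z^{1/3},Z]$ and a set $U\subset A\cap(Y-Y/\log Z,Y]$ such that
\begin{itemize}
\item[(i)] no element of $U$ has a prime factor up to $H=\max\{w,\exp((\log\log Z)^2)\}$;
\item[(ii)] $|U|\ge Y\exp(-3c\lambda(Z))$;
\item[(iii)] for each $m\ge1$, at most $m^{\ve-1}|U|$ elements of $U$ are divisible by $m$.
\end{itemize}
\end{lem}

\begin{proof}
The implied constants in this proof are absolute. Let $A'$ consist of the elements of $A$ with no prime factor up to $H$, and let $\alpha=1-2c/\log\log Z$. Choose $T\in[1,Z]$ so that $\Lambda=A'(T)T^{-\alpha}$ is maximal. If $Z\le y$, then $A'(Z)\ge Z/(3\log Z)$ by \eqref{small}. If $Z>y$, then
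$$
Z\exp(-c\lambda(Z))\le A(Z)\le\Lambda Z^\alpha\prod_{\ell\le H}(1-\ell^{-\alpha})^{-1}.
$$
In this case $H^{1-\alpha}=(\log Z)^{2c}$, so the product is $\exp(O(\sqrt{\log Z}))$. Hence $\Lambda\ge\exp(0.9c\lambda(Z))$ in both cases. Since $\Lambda\le T^{1-\alpha}$, we get $T\ge Z^{0.45}$.

By maximality, $A'(T/m)\le m^{-\alpha}A'(T)$ for all $m\ge1$. In particular, $(T/2,T]$ contains at least $A'(T)/3$ elements of $A'$. So for some $Y\in(T/2,T]$, the set $U=A'\cap(Y-Y/\log Z,Y]$ satisfies
$$
|U|\gg A'(T)/\log Z\ge T^\alpha/\log Z.
$$
This gives (i) and (ii). In (iii), we may assume that $m>H$. Then $U$ contains at most $A'(T/m)\ll m^{-\alpha}|U|\log Z$ multiples of $m$, which suffices since $w$ is large.
\end{proof}

Let $\eta'=(1/2-\eta)/2$, and let $p$ be uniformly distributed on the primes in $(\eta'z,z]$ that are not in $P$. Put $\zeta=\log p-\E\log p$ and $\sigma^2=\E\zeta^2$. Note that $|\zeta|\le\log(1/\eta')$.

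\begin{lem}\label{prime}
There is $\eta_1>0$, depending only on $\eta$, such that $\sigma^2\ge\eta_1$ and, for $f_\chi\le w$ and $|t|\le w$,
$$
|\E\,\chi(p)p^{it}|\le\begin{cases}1-\eta_1&\text{if }\chi\ne1,\\ 1-\eta_1\min(1,t^2)&\text{if }\chi=1.\end{cases}
$$
\end{lem}

\begin{proof}
As $z\to\infty$, the range of $p$ omits at most $(\eta+\eta'+o(1))\pi(z)$ of the primes up to $z$, and $\eta+\eta'<1/2$. If $\chi\ne1$, then $\sum_{\ell\le z}\chi(\ell)\ell^{it}=o(\pi(z))$ by the prime number theorem in progressions. So the expectation has modulus at most $(\eta+\eta')/(1-\eta-\eta')+o(1)$.

Let $\chi=1$, $t\ne0$, and $\theta\in\mathbb R$. The numbers $v\in(\eta',1]$ for which $t\log v$ is within $\eta_2\min(1,|t|)$ of $\theta+2\pi\z$ form $O_\eta(w)$ intervals of total length $O_\eta(\eta_2)$. If $\eta_2$ is small in terms of $\eta$, then $p/z$ avoids these intervals with probability at least $1/2$. Hence $1-\E\cos(t\log(p/z)-\theta)\gg_\eta\min(1,t^2)$ for every $\theta$, as required. Letting $t\to0$ gives the bound for $\sigma^2$.
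\end{proof}

Put $X_0=X\exp(-k\,\E\log p)$. As long as $X_j>w^8$, apply Lemma \ref{block} to $Z_j=X_j^{1/4}$ to obtain $Y_j$ and $U_j$, and put $X_{j+1}=X_j/Y_j^2$. Then
\begin{equation}\label{scales}
X_j^{1/12}\le Y_j\le X_j^{1/4},\qquad X_j^{1/2}\le X_{j+1}\le X_j^{5/6},
\end{equation}
and the process stops at an index $J\ll\log\log X$ with $w^4<X_J\le w^8$. We define
$$
\xi=d\,p_1\cdots p_k\prod_{0\le j<J}u_ju_j',
$$
where all factors are independent, $d$ is uniform on the divisors of $12$ lying in $A$, each $p_i$ is a copy of $p$, and $u_j,u_j'$ are uniform on $U_j$. Then $\xi\in A$, and $\xi/d$ has no prime factor up to $w$. With $\zeta_i=\log p_i-\E\log p$, we have
\begin{equation}\label{size}
\log(\xi/X)=\zeta_1+\dots+\zeta_k+O(\log w).
\end{equation}
Here the error term is independent of the $p_i$, and its implied constant is absolute. In particular, $\xi\asymp_kX$.

By a \emph{subproduct} we mean the product $\xi'$ of some of the above factors of $\xi$. We write $F_{\xi'}(x)=x\,\pr(\xi'=x)$.

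\begin{lem}\label{sub}
For any subproduct $\xi'$, we have
$$
F_{\xi'}(x)\le M\quad\text{and}\quad m\,\pr(m\mid\xi')\le\min(12m^{2\ve},M).
$$
\end{lem}

\begin{proof}
By \eqref{scales}, $\sum_j\log Z_j\le\frac32\log X$, and the indices with $\log Z_j<\sqrt{\log X}$ contribute $O(\sqrt{\log X})$ to this sum. Hence $\sum_j\lambda(Z_j)\le(3+o(1))\lambda(X)$. Similarly, by Lemma \ref{block}(i), $\prod u_ju_j'$ has $O(\log X/(\log\log X)^2)$ prime factors, counted with multiplicity. Distributing these among $2J$ places, we see that a given value of $\xi'$ arises from $\exp(o(\lambda(X)))$ choices of the factors. So Lemma \ref{block}(ii) gives $F_{\xi'}\le\exp(19c\lambda(X))$. This implies both bounds involving $M$.

If $m\mid\xi'$, then $m$ is a product of divisors of the separate factors. By Lemma \ref{block}(iii), each such factorization of $m$ occurs with probability at most $12m^{\ve-1}$. A prime $\ell\le w$ can divide only $d$. A prime $\ell>w$ can divide only $O(\sqrt{\log\ell})$ of the $u_j,u_j'$, with an absolute constant, and it can divide a $p_i$ only if $\ell>\eta'z$. Thus $\ell$ has at most $\ell^\ve$ possible places, and at most $m^\ve$ factorizations are relevant.
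\end{proof}

Let $\psi_{m,\chi}(x)=m\chi(x/m)$ if $m\mid x$, and $\psi_{m,\chi}(x)=0$ otherwise.

\begin{lem}\label{wiener}
Let $\xi'$ be a subproduct containing $u_j$ and $u_j'$. Let $T\ge1$ and $mT^3\le Y_j$. For any interval $I$ of length $2T$, we have, with an absolute constant,
$$
\sum_{f_\chi\le T}\int_I\bigl|\E\,\overline{\psi_{m,\chi}(\xi')}\,\xi'^{-it}\bigr|\,dt\ll\tau(m)^2\min(m^{2\ve},M)\exp(6c\lambda(Z_j)).
$$
\end{lem}

\begin{proof}
Write $\xi'=\xi_0u_ju_j'$, fix $\xi_0$, and let $m_0=(m,\xi_0)$. If $m_1=(m/m_0,u_j)$ and $m_2=m/(m_0m_1)$, then
$$
\psi_{m,\chi}(\xi')=m_0\,\chi(\xi_0/m_0)\,\psi_{m_1,\chi}(u_j)\,\psi_{m_2,\chi}(u_j').
$$
For each of the at most $\tau(m)$ values of $m_1$, the average over $u_j,u_j'$ is a product of two Dirichlet polynomials. These have lengths $Y_j/m_i$ and coefficients of modulus at most $m_i/|U_j|$, for $i=1,2$. Gallagher's large sieve \cite{ga} states that
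$$
\sum_{f_\chi\le T}\int_I\Bigl|\sum_{v\le V}a_v\chi(v)v^{-it}\Bigr|^2dt\ll(T^3+V)\sum_{v\le V}|a_v|^2 .
$$
By the Cauchy--Schwarz inequality, each $m_1$ therefore contributes $O(m_0Y_j^2/|U_j|^2)$. Finally, $\E m_0\ll\tau(m)\min(m^{2\ve},M)$ by Lemma \ref{sub}.
\end{proof}

\section{A sum of four squares with congruence conditions}

For a periodic function $\Phi$ on $\z^4$, we define
$$
\sing(\Phi)=\sum_{r\ge1}\bigl\langle\Phi(x)\,c_r(|x|^2-n)\bigr\rangle .
$$
If $\Phi=\prod_\ell\Phi_\ell$, where $\Phi_\ell$ has $\ell$-power period, then $\sing(\Phi)=\prod_\ell\sing_\ell(\Phi_\ell)$ with
$$
\sing_\ell(\Phi_\ell)=\sum_{j\ge0}\bigl\langle\Phi_\ell(x)\,c_{\ell^j}(|x|^2-n)\bigr\rangle=\lim_{j\to\infty}\ell^j\bigl\langle\Phi_\ell(x)\,1_{|x|^2\equiv n\ (\ell^j)}\bigr\rangle .
$$
The numbers $\sing_\ell(1)$ are the local densities in Jacobi's four square formula. They satisfy $\sing_\ell(1)\asymp1$ and $\sing_\ell(1)\ge1-\ell^{-2}$, where for $\ell=2$ we use $8\nmid n$. In particular, $\sing(1)\ge6/\pi^2$.

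The next lemma is a uniform version of Kloosterman's theorem \cite{kl}. We include the argument because we need polynomial dependence on both $q$ and $T$.

\begin{lem}\label{count}
Let $\Phi$ have period $q$ and $|\Phi|\le1$. Let $V_1,\dots,V_4$ be smooth functions supported in a fixed compact subset of $(0,\infty)$, with $V_i^{(j)}\ll_jT^j$ for all $j\ge0$, where $T\ge1$. Then, for an absolute constant $C$,
$$
\sum_{|x|^2=n}\Phi(x)\prod_{i=1}^4V_i(x_i/X)=\frac n2\,\sing(\Phi)\int_{S^3}\prod_{i=1}^4V_i(v_i)\,dv+O\bigl((qT)^CX^{15/8}\bigr).
$$
\end{lem}

\begin{proof}
We may assume that $\Phi$ is the indicator of one class $x\equiv x^0\pmod q$. Estimate \eqref{weil} below shows that $\sing(\Phi)$ converges absolutely and is $O((qn)^\ve)$. So we may also assume that $qT\le X^{1/20}$.

Let $S_i(\theta)=\sum_{x\equiv x_i^0\,(q)}V_i(x/X)e(\theta x^2)$. By the Farey dissection of order $\lfloor X\rfloor$, the left side equals
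$$
\sum_{r\le X}\int_{|\beta|\le1/(rX)}\sum_ae(-n(a/r+\beta))\prod_iS_i(a/r+\beta)\,d\beta .
$$
Here $a$ runs over the reduced residues modulo $r$ whose inverse $\bar a$ lies in an interval depending on $r$ and $\beta$. All reduced residues occur if $|\beta|<1/(2rX)$. Poisson summation gives $S_i(a/r+\beta)=X\sum_{h_i\in\z}g_iI_i$, where
$$
g_i=\Bigl\langle1_{x\equiv x_i^0\,(q)}\,e\Bigl(\frac{ax^2}r+\frac{h_ix}{qr}\Bigr)\Bigr\rangle,\qquad I_i=\int V_i(v)\,e\Bigl(\beta nv^2-\frac{h_iXv}{qr}\Bigr)dv .
$$
We have $I_i\ll T(1+n|\beta|)^{-1/2}$. Integration by parts shows that the terms with $|h_i|>qTX^\ve$ are negligible. In the region $r\le X^{1/2}$, $n|\beta|\le X^{1/4}$, so are all terms with $h_i\ne0$.

Write $r=r_0r_1$, where $r_1$ is the largest divisor of $r$ coprime to $2q$. On evaluating the Gauss sums, $\prod g_i$ becomes $r_1^{-2}e(m\bar a/r_1)$, with $m$ independent of $a$, times a function of $a$ modulo $r_0$ of size $O(r_0^{-2})$. Completing the sum over $a$ and applying Weil's bound, we get
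\begin{equation}\label{weil}
\sum_ae(-na/r)\prod_ig_i\ll r^{-3/2+\ve}r_0^{1/2}(r_1,n)^{1/2}.
\end{equation}
The sum of the right side over $r\ge Q$ is $O(Q^{-1/2+2\ve}(qn)^\ve)$. Hence the complement of the above region contributes $O((qT)^CX^{15/8})$. Inside the region, only $h_1=\dots=h_4=0$ remains and the sum over $a$ is complete. We may extend this part to all $r$ and $\beta$ with the same error, and this gives the main term.
\end{proof}

We shall expand periodic functions on $\z$ in terms of
$$
\Psi_{s,\chi}=\sum_{m\mid s}\mu(s/m)\bar\chi(s/m)\psi_{m,\chi},\qquad\text{so that}\qquad\psi_{m,\chi}=\sum_{s\mid m}\bar\chi(m/s)\Psi_{s,\chi}.
$$
Note that $\Psi_{s,1}=c_s$. If $\mathfrak g(\bar\chi)$ denotes the Gauss sum, then M\"obius inversion gives
\begin{equation}\label{gauss}
\sum_{h\bmod fs,\ (h,fs)=1}\bar\chi(h)\,e\Bigl(\frac{hx}{fs}\Bigr)=\mathfrak g(\bar\chi)\Psi_{s,\chi}(x).
\end{equation}
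Hence the $\Psi_{s,\chi}$ form an orthogonal basis of the periodic functions, and
\begin{equation}\label{orth}
\langle|\Psi_{s,\chi}|^2\rangle=\frac{\varphi(fs)}f,\qquad c_q(x-a)=\sum_{f_\chi s=q}\frac{f_\chi}{\varphi(q)}\Psi_{s,\chi}(x)\overline{\Psi_{s,\chi}(a)}.
\end{equation}
Up to a constant of modulus one, $\Psi_{s,\chi}$ is the product of the corresponding functions for the prime power components of $s$ and $\chi$.

Next, we introduce the Gaussian divisors of \cite{gp}, which we choose at random. Let $L=\lfloor\delta'\lambda(X)\rfloor$. There are $\gg(\log X)^3/\log\log X$ primes $\ell\equiv1\pmod4$ in $((\log X)^3,2(\log X)^3]$ that do not divide $n$. Choose a uniformly random sequence of $2L$ distinct such primes. Let $D$ and $D'$ be the products of the first $L$ and of the last $L$. Then
\begin{equation}\label{DD}
DD'\le X^{7\delta'},\qquad\sum_{\ell\mid DD'}\frac1\ell\le1,\qquad\pr(m\mid DD')\le m^{-1/2}\quad(m\ge1).
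\end{equation}
For each such $\ell$, fix a Gaussian prime of norm $\ell$. Let $\mathcal G_D$ consist of the $2^L$ products obtained by taking this prime or its conjugate for each $\ell\mid D$. These products have norm $D$ and are pairwise non-associate. We put
$$
\Omega(x)=DD'\,4^{-L}\,\#\{(\fa,\fa')\in\mathcal G_D\times\mathcal G_{D'}:\ \fa\mid x_1+ix_2,\ \fa'\mid x_3+ix_4\},
$$
and we let $\Omega^*$ be the expectation of $\Omega$ over $D,D'$. We have $\Omega=\prod_{\ell\mid DD'}\Omega_\ell$, where
$$
\Omega_\ell(x)=\frac\ell2\sum_{\iota^2\equiv-1\,(\ell)}1_{x_1\equiv\iota x_2\,(\ell)}
$$
for $\ell\mid D$, and similarly with $x_3,x_4$ for $\ell\mid D'$.

\begin{lem}\label{local}
Let $\Phi(x)=\prod_{i=1}^4s_i^{-1}\Psi_{s_i,\chi_i}(x_i)$, where $\chi_i$ has conductor $f_i$. Let $s$ and $q$ be the least common multiples of the $s_i$ and of the $f_is_i$, respectively. The following hold with absolute constants.
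\begin{itemize}
\item[(i)] If $q>1$ is a power of $\ell$, then $\sing_\ell(\Phi)\ll q^{-1/2}s^{-1}$.
\item[(ii)] In general, $\sing(\Omega^*\Phi)\ll q^{-1/9}s^{-1}\sing(1)$.
\end{itemize}
\end{lem}

\begin{proof}
First, let $q>1$ be a power of $\ell$. If $r$ is a power of $\ell$, $(h,r)=1$, and $\chi$ is any character to an $\ell$-power modulus, then $\langle\chi(x)e(hx^2/r)\rangle\ll r^{-1/2}$. For modulus $1$, this is the bound for a quadratic Gauss sum. Otherwise, expand $e(hx/r)$ on the units into characters. Each coefficient is $O(r^{-1/2})$, and at most four characters have square $\bar\chi$. Since $\langle\psi_{m,\chi}(x)e(hx^2/r)\rangle=\langle\chi(x)e(hm^2x^2/r)\rangle$, it follows that
\begin{equation}\label{one}
s_i^{-1}\langle\Psi_{s_i,\chi_i}(x)e(hx^2/r)\rangle\ll\min(s_i^{-1},r^{-1/2}).
\end{equation}
By \eqref{gauss}, this mean vanishes if $r<f_is_i$. Opening $c_r$, we get $\sing_\ell(\Phi)\ll\sum_{r=\ell^j\ge q}r\cdot r^{-3/2}s^{-1}$, which proves (i).

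Suppose in addition that $\ell\mid D$; the case $\ell\mid D'$ is symmetric. On the support of $\Omega_\ell$, the number $n-x_1^2-x_2^2$ is an $\ell$-adic unit. Solving for $x_3,x_4$ by Hensel's lemma, we find
\begin{equation}\label{mass}
\sing_\ell(\Omega_\ell)=1-1/\ell,\qquad\sing_\ell(\Omega_\ell1_{\ell^j\mid x_i})\le2\ell^{-j}\quad(1\le i\le4).
\end{equation}
As $s_i^{-1}|\Psi_{s_i,\chi_i}(x)|\le1_{s_i\mid x}+\ell^{-1}1_{s_i\mid\ell x}$, this gives $\sing_\ell(\Omega_\ell\Phi)\ll s^{-1}$.

On the other hand, \eqref{one} remains true if $x$ is restricted to a class modulo $\ell$. Indeed, the restriction preserves or annihilates $\psi_{m,\chi}$ when $m>1$, and it turns $\psi_{1,\chi}$ into a combination of characters whose coefficients have total modulus at most $2$. The vanishing for $r<f_is_i$ also persists if $f_is_i\ge\ell^2$. Thus $\sing_\ell(\Omega_\ell\Phi)\ll\ell^2q^{-1/2}s^{-1}$ for $q\ge\ell^2$. Together, the two bounds give
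$$
\sing_\ell(\Omega_\ell\Phi)\ll\ell^{1/2}q^{-1/8}s^{-1}\qquad(q\ge\ell).
$$

For general $q$, we multiply the local bounds and obtain
$$
|\sing(\Omega\Phi)|\le O(1)^{\omega(q)}(q,DD')^{1/2}q^{-1/8}s^{-1}\sing(1).
$$
By \eqref{DD}, $\E(q,DD')^{1/2}\le2^{\omega(q)}$, and (ii) follows.
\end{proof}

\section{When $n$ is large}

Let $R=X^\delta$, and let $j_0$ be the first index with $X_{j_0}\le R^{1/10}$. Put
$$
u=u_{j_0},\qquad\xi_1=\xi/u,\qquad B=Y_{j_0},\qquad N=X/B .
$$
By \eqref{scales}, we have $R^{1/240}\le B\le R^{1/40}$, $Y_0\ge R^4$, and $N/Y_0\ge R$. Let $F=F_\xi$ and $G=F_{\xi_1}$. Then $F=F_u*G$, where $*$ is Dirichlet convolution.

Fix a smooth function $\rho\ge0$ supported in $[-1,1]$ with integral $1$, and let $\hat\rho(t)=\int\rho(v)e^{-itv}dv$. With $K=\sum_{q\le R}c_q$, we define, for $x\ge1$,
$$
G^\sharp(x)=\E\bigl[K(x-\xi_1)\,R\rho(R\log(x/\xi_1))\bigr],\qquad F^\sharp=F_u*G^\sharp .
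$$
These functions are real, and we extend them by zero to $x\le0$. Both $G$ and $G^\sharp$ are supported on $x\asymp N$, and both $F$ and $F^\sharp$ on $x\asymp X$. We write $\widehat G(\theta)=\sum_xG(x)e(\theta x)$.

\begin{lem}\label{model}
We have $|G^\sharp(x)|\le M^3\tau(x)^4$ and $|F^\sharp(x)|\le M^4\tau(x)^5$. Moreover, $\widehat G(\theta)-\widehat{G^\sharp}(\theta)\ll NR^{-1/9}$ for all real $\theta$.
\end{lem}

\begin{proof}
By \eqref{orth} and Fourier inversion, for $x\in\z$ and $v>0$ we have
\begin{equation}\label{exp}
\E\bigl[K(x-\xi_1)R\rho(R\log(v/\xi_1))\bigr]=\sum_{m\le R}\sum_{f_\chi\le R}\psi_{m,\chi}(x)\int g(m,\chi,t)v^{it}dt,
\end{equation}
where
$$
g(m,\chi,t)=\frac{\hat\rho(t/R)}{2\pi}\sum_{m\mid s,\ fs\le R}\frac{f\,\mu(s/m)\bar\chi(s/m)}{\varphi(fs)}\,\E\,\overline{\Psi_{s,\chi}(\xi_1)}\,\xi_1^{-it}.
$$
Apply Lemma \ref{wiener} with $j=0$ and $T=R$ on consecutive intervals. Since $\hat\rho$ decays rapidly,
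\begin{equation}\label{gbound}
\sum_\chi\int|g(m,\chi,t)|\,dt\ll M^2\log X\sum_{m\mid s,\ s\le R}\frac{\tau(s)^3}s\ll M^2(\log X)^9\,\frac{\tau(m)^3}m .
\end{equation}
The two pointwise bounds follow, as $F_u\le M$.

Call $\theta$ minor if it is not within $R^{1/4}/N$ of a fraction with denominator at most $R^{1/4}$. By Dirichlet's theorem, a minor $\theta$ satisfies $|\theta-h/q|\le q^{-2}$ with $(h,q)=1$ and $R^{1/4}<q\le N/R^{1/4}$. Now $G=F_{u_0}*F_{\xi_1/u_0}$, and both factors are bounded by $M$ and supported on integers $\gg R$. So Vinogradov's bilinear estimate \cite[Chapter 13]{ik} gives
\begin{equation}\label{minor}
\widehat G(\theta)\ll M^2N\Bigl(\frac1R+\frac1q+\frac qN\Bigr)^{1/2}(\log X)^2\ll NR^{-1/9}.
\end{equation}

If $\theta$ is not within $R^2/N$ of a fraction with denominator at most $R$, then $\theta$ is minor, and $\widehat{G^\sharp}(\theta)\ll1$ by Poisson summation. Otherwise, $\theta=h/q+\beta$ with $|\beta|\le R^2/N$ for exactly one such fraction, and Poisson summation gives
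$$
\widehat{G^\sharp}(\theta)=\int\rho(v)e^{v/R}\,\widehat G(h/q+\beta e^{v/R})\,dv+O(1).
$$
If $|\beta|\le R^{1/2}/N$, this equals $\widehat G(\theta)+O(NR^{-1/2})$, because $\sum G(x)\ll N$. If not, then $\theta$ and all the points $h/q+\beta e^{v/R}$ are minor, and \eqref{minor} applies.
\end{proof}

For a finitely supported real function $E$ on $\z$, the unnormalized Gowers $U^3$-norm is given by
$$
\|E\|_{U^3}^8=\sum_{v\in\z}\int_0^1\Bigl|\sum_xE(x)E(x+v)e(\theta x)\Bigr|^4d\theta .
$$

\begin{lem}\label{gowers}
We have $\|F-F^\sharp\|_{U^3}^8\ll X^{4+o(1)}B^{-1/12}$.
\end{lem}

\begin{proof}
Let $E=F-F^\sharp$ and $\alpha=(G-G^\sharp)/\max(1,\sup|G-G^\sharp|)$. By Lemma \ref{model}, both $E$ and this denominator are $O(X^{o(1)})$, and $\widehat\alpha\ll NB^{-4}$. Only $v$ in an interval $I$ of length $O(X)$ contribute to the norm. For each of them, let $\theta_v$ maximize the modulus of the inner sum. By Parseval's identity and $E=F_u*(G-G^\sharp)$,
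$$
\|E\|_{U^3}^8\ll X^{2+o(1)}\Sigma,\qquad\Sigma=\sum_{v\in I}\sum_{1\le b\le B}\Bigl|\sum_a\alpha(a)E(ab+v)e(\theta_vab)\Bigr| .
$$
Replace the absolute values by unimodular coefficients, and apply the Cauchy--Schwarz inequality in the variables $b$ and $ab+v$. With $\alpha_h(\theta)=\sum_a\alpha(a)\alpha(a-h)e(\theta a)$, we get
\begin{equation}\label{cs}
\Sigma^2\ll X^{1+o(1)}B\sum_{|h|\ll N}\ \sum_{b\le B}\ \sum_{v,\,v+hb\in I}\bigl|\alpha_h\bigl(b(\theta_v-\theta_{v+hb})\bigr)\bigr| .
\end{equation}

Let $\Delta=B^{-1/6}$, and write $\|\theta\|$ for the distance from $\theta$ to $\z$. Let $\Theta_h$ be a maximal $1/N$-spaced set of points of $\mathbb R/\z$ at which $|\alpha_h|\ge\Delta N$. By the large sieve, $|\Theta_h|\ll\Delta^{-2}$. Call $h$ exceptional if $h=0$, or if some $\theta\in\Theta_h$ satisfies
\begin{equation}\label{exc}
\|q\theta\|\le4B^3/N\quad\text{for some integer }1\le q\le B^3 .
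\end{equation}
The solutions of \eqref{exc} are covered by $O(B^6/\Delta)$ arcs, on each of which every $\alpha_h$ varies by at most $\Delta N/2$. At the centre $\theta^*$ of such an arc,
$$
\sum_h|\alpha_h(\theta^*)|^2=\int_0^1|\widehat\alpha(\theta+\theta^*)\widehat\alpha(\theta)|^2d\theta\ll N^3B^{-8}.
$$
Hence the number of exceptional $h$ is $O(1+NB^{-2}\Delta^{-3})=O(\Delta N)$.

Let $h$ be non-exceptional and $\theta\in\Theta_h$. Form a bipartite graph on two copies of $I$ by joining $v$ to $v+hb$ whenever $1\le b\le B$ and $\|b(\theta_v-\theta_{v+hb})-\theta\|\le1/N$. Suppose that $v\ne v'$ have two distinct common neighbours $v+hb_1=v'+hb_2$ and $v+hb_3=v'+hb_4$. Multiply the relation for the edge labelled $b_i$ by $b_1b_2b_3b_4/b_i$, and add the four relations with signs $+,-,-,+$. All the frequencies $\theta_v$ cancel, and we obtain $\|q\theta\|\le4B^3/N$ for
$$
q=b_1b_2b_3b_4\Bigl(\frac1{b_1}-\frac1{b_2}-\frac1{b_3}+\frac1{b_4}\Bigr)=(b_1-b_2)(b_1b_2-b_3b_4).
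$$
Since $b_1\ne b_2$ and $b_1-b_3=b_2-b_4\ne0$, we have $0<|q|\le B^3$. This contradicts the choice of $h$. So any two vertices $v,v'$ have at most one common neighbour, and only $O(XB)$ pairs have one. The sum of the squares of the degrees on the other side is therefore $O(XB)$, and the graph has $O(XB^{1/2})$ edges.

Inserting these bounds in \eqref{cs}, we get $\Sigma^2\ll X^{4+o(1)}(\Delta+\Delta^{-2}B^{-1/2})\ll X^{4+o(1)}B^{-1/6}$.
\end{proof}

We define
$$
\mathcal T(F)=\sum_{|x|^2=n}\Omega(x)F(x_1)F(x_2)F(x_3)F(x_4).
$$
The next proof follows \cite[Section 2]{gp}, with extra care because $F^\sharp$ is only bounded in terms of the divisor function.

\begin{prop}\label{compare}
Uniformly in $D,D'$, we have $\mathcal T(F)-\mathcal T(F^\sharp)=o(n)$.
\end{prop}

\begin{proof}
For $\fu\in\z[i]$, put
$$
H(\fu)=2^{-L}\sum_{\fa\in\mathcal G_D}F(\operatorname{Re}\fa\fu)F(\operatorname{Im}\fa\fu).
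$$
Define $H'$ likewise with $D'$, and $H^\sharp,H'^\sharp$ with $F^\sharp$. Then
$$
\mathcal T(F)=DD'\sum_{D|\fu|^2+D'|\fu'|^2=n}H(\fu)H'(\fu').
$$
Below, $\fu$ is restricted by $D|\fu|^2\equiv n\pmod{D'}$, and $\fu'$ symmetrically. Let $\mathcal N$ denote a quantity of the form $n(\log X)^{O(1)}/(DD')$.

Shiu's theorem \cite{sh}, applied after dividing by $(a,q)$, gives, for fixed $j$ and $q\le V^{1/2}$,
\begin{equation}\label{shiu}
\sum_{x\le V,\ x\equiv a\,(q)}\tau(x)^j\ll\tau((a,q))^j\,\frac Vq(\log V)^{O(1)}.
\end{equation}
Fix $\fa$ and write $\fa\fu=x_1+ix_2$. Then $x_1$ determines $x_2$ modulo $D$, and $(x_1,x_2)$ reduces modulo $D'$ to a solution of $a_1^2+a_2^2\equiv n$. The sum of $\tau((a_1,D'))^j$ over these solutions is at most $\prod_{\ell\mid D'}(\ell+2^{j+1})\ll D'$. Hence the sum of $\tau(x_1)^j$ over the $\fu$ with $1\le x_1,x_2\ll X$ is $O(\mathcal N)$, and the same holds for $\tau(x_2)^j$. By Lemmas \ref{sub} and \ref{model},
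\begin{equation}\label{fourth}
\sum_\fu\bigl(|H(\fu)|^4+|H^\sharp(\fu)|^4\bigr)\ll M^{32}\mathcal N .
\end{equation}

We claim that
\begin{equation}\label{var}
\sum_\fu|H(\fu)-H^\sharp(\fu)|^2\ll2^{-L}M^{16}\mathcal N .
\end{equation}
Expand the square as an average over $\fa,\fb\in\mathcal G_D$. The terms $\fa=\fb$ are acceptable by the divisor bound just proved. For $\fa\ne\fb$, write $\fa\fu=x_1+ix_2$ and $\fb\fu=x_3+ix_4$. We must bound $O(1)$ sums of products $\prod E_i(x_i)$, where each $E_i$ is one of $F$, $F^\sharp$, $F-F^\sharp$, and the last choice occurs at least once.

The pair $(x_1,x_2)$ runs over at most $(DD')^2$ classes modulo $DD'$. Fix one class, and absorb its indicator into $E_1$ and $E_2$. This does not increase their $U^3$-norms, since the indicator of a residue class is an average of linear phases. We have
$$
D(x_3+ix_4)=\fb\bar\fa\,(x_1+ix_2),
$$
and $\fb\bar\fa$ has non-zero real and imaginary parts because $\fa,\fb$ are not associate. So, for a sufficiently large prime $Q\asymp DX$, our sum equals a sum over $(\z/Q\z)^2$ in which $x_1,\dots,x_4$ are pairwise independent linear forms. The generalized von Neumann inequality \cite[Lemma 11.4]{tv} bounds the mean of such a product by the normalized $U^3(\z/Q\z)$-norm of any one factor times the supremum norms of the others. By Lemma \ref{gowers}, the sum is $O(Q^2X^{o(1)}B^{-1/96})$. All classes together contribute $O((DD')^4X^{2+o(1)}B^{-1/96})$. Since $35\delta'<\delta/(240\cdot96)$, this proves \eqref{var}.

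Now group the pairs $(\fu,\fu')$ according to $m=D|\fu|^2$, where $0<m<n$. Let $r_m\le4\tau(m/D)$ and $r'_m\le4\tau((n-m)/D')$ be the numbers of possible $\fu$ and $\fu'$. By \eqref{shiu}, $\sum_mr_m^2r_m'^3\le\sum_m(r_m^5+r_m'^5)\ll\mathcal N$. H\"older's inequality bounds the sum of $|(H-H^\sharp)(\fu)H'(\fu')|$ over all pairs by
$$
\Bigl(\sum_\fu|H-H^\sharp|^2\Bigr)^{1/2}\Bigl(\sum_{\fu'}|H'|^4\Bigr)^{1/4}\Bigl(\sum_mr_m^2r_m'^3\Bigr)^{1/4}.
$$
The sum of $|H^\sharp(H'-H'^\sharp)|$ is treated symmetrically. By \eqref{fourth} and \eqref{var},
$$
\mathcal T(F)-\mathcal T(F^\sharp)\ll2^{-L/2}M^{16}n(\log X)^{O(1)}.
$$
This is $o(n)$, because $320c<\frac12\delta'\log2$.
\end{proof}

\begin{prop}\label{main}
The expectation of $\mathcal T(F^\sharp)$ over $D,D'$ is $\gg n$.
\end{prop}

\begin{proof}
First, we expand $F^\sharp$. We have $F^\sharp(x)=\mathcal F(x,x/X)$, where
$$
\mathcal F(x,v)=\E\bigl[u1_{u\mid x}K(x/u-\xi_1)\,R\rho(R\log(Xv/\xi))\bigr].
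$$
Since $u1_{u\mid x}\psi_{m,\chi}(x/u)=\psi_{um,\chi}(x)$, formula \eqref{exp} gives
\begin{gather*}
\mathcal F(x,v)=\sum_{s\le BR}\sum_{f_\chi\le R}\Psi_{s,\chi}(x)\int\gamma(s,\chi,t)v^{it}dt,\\
\gamma(s,\chi,t)=\E\sum_{m\le R,\ s\mid um}g(m,\chi,t)\bar\chi(um/s)(X/u)^{it}.
\end{gather*}
By \eqref{gbound} and Lemma \ref{sub},
\begin{equation}\label{crude}
s\sum_\chi\int|\gamma(s,\chi,t)|\,dt\ll X^{o(1)}\,\E(s,u)\ll X^{o(1)}.
\end{equation}
If $\Psi$ has period at most $R$, then $\langle u1_{u\mid x}K(x/u-\xi_1)\Psi(x)\rangle=\Psi(\xi)$. Hence, by \eqref{orth},
\begin{equation}\label{true}
\gamma(s,\chi,t)=\frac{f\,\hat\rho(t/R)}{2\pi\varphi(fs)}\,\E\,\overline{\Psi_{s,\chi}(\xi)}\,(\xi/X)^{-it}\qquad\text{if }fs\le R .
\end{equation}

We claim that, with an absolute constant,
\begin{equation}\label{coef}
s\sum_{f_\chi\le T}\int_{-T}^T|\gamma(s,\chi,t)|\,dt\ll(sT)^{5\ve}\qquad(s\ge1,\ T\ge w).
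\end{equation}
If $sT>R$, this follows from \eqref{crude}, as $X$ is large. Otherwise, $X_J<(sT)^{36}\le X_0$, so there is $j$ with $X_{j+1}<(sT)^{36}\le X_j$. By \eqref{scales}, $Y_j\ge(sT)^3$ and $Z_j\le(sT)^{18}$. The claim now follows from \eqref{true} and Lemma \ref{wiener}.

By the definition of $\mathcal F$ and \eqref{orth}, the function $\int\gamma(s,\chi,t)v^{it}dt$ is supported on $v\asymp1$, and its $j$-th derivative is $O_j(R^{j+O(1)})$. Apply Lemma \ref{count} to each of the $R^{O(1)}$ choices of $(s_i,\chi_i)_{i\le4}$. The periods are $R^{O(1)}$, so the total error is $O(R^{O(1)}X^{15/8})$ with an absolute exponent. We fix $\delta$ so small that this is $o(n)$. Then $\E\mathcal T(F^\sharp)=\frac n2\mathfrak M+o(n)$, where, with $\Phi$ as in Lemma \ref{local},
$$
\mathfrak M=\sum_{(s_i,\chi_i)}\sing(\Omega^*\Phi)\int_{\mathbb R^4}\mathcal J(t)\prod_{j=1}^4s_j\gamma(s_j,\chi_j,t_j)\,dt
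$$
and
$$
\mathcal J(t)=\int_{S^3\cap(0,\infty)^4}\prod_jv_j^{it_j}\,dv=\frac{\prod_j\Gamma((1+it_j)/2)}{8\,\Gamma(2+i\sum_jt_j/2)} .
$$
By Stirling's formula, $\mathcal J(t)\ll(1+\max|t_j|)^{-1}$.

In the rest of the proof, implied constants do not depend on $k$ or $z$. Let $s$ be the least common multiple of the $s_i$, and let $T=\max_i\max(f_i,|t_i|)$. By Lemma \ref{local}(ii) and \eqref{coef}, the terms with a given $s$ and $T_0\le T<2T_0$ contribute, in absolute value,
$$
\ll\tau(s)^4(sT_0w)^{20\ve}(sT_0)^{-1/18}s^{-1}\sing(1).
$$
Sum over $s$ and over powers $T_0$ of $2$. The whole of $\mathfrak M$, taken with absolute values, is then $O(w\,\sing(1))$, and the part with $sT>w$ is $O(w^{-1/20}\sing(1))=O(k^{-5}\sing(1))$.

Next, let $sT\le w$. Since $\xi/d$ has no prime factor up to $w$, we have $\Psi_{s_i,\chi_i}(\xi)=\Psi_{s_i,\chi_i}(d)\chi_i(\xi/d)$. By \eqref{true} and independence, $|\gamma(s_i,\chi_i,t_i)|\le w^{O(1)}|\E\chi_i(p)p^{it_i}|^k$. So Lemma \ref{prime} shows that the terms in which some $\chi_i\ne1$ or some $|t_i|>k^{-2/5}$ contribute
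$$
\ll w^{O(1)}\exp(-\eta_1k^{1/5})\sing(1)\ll k^{-5}\sing(1).
$$

In the remaining terms, $\mathcal J(t)=\pi^2/8+O(k^{-2/5})$. By \eqref{size}, \eqref{true}, and the Taylor expansion of $\E e^{-it\zeta}$,
$$
\gamma(s_i,1,t_i)=\frac{\exp(-k\sigma^2t_i^2/2)}{2\pi\varphi(s_i)}\bigl(\E\,c_{s_i}(d)+O(k^{-1/5})\bigr),
$$
and $|c_{s_i}(d)|\le12$. By Lemma \ref{local}(ii), the sum of $|\sing(\Omega^*\Phi)|\prod s_i/\varphi(s_i)$ over all $(s_i)$ is $O(\sing(1))$, and its part with $s>w$ is $O(k^{-5}\sing(1))$. We may therefore let each $s_i$ run over the divisors of $W=w!$. Integrating over $t$, we obtain
\begin{equation}\label{M}
\mathfrak M=\frac1{32k^2\sigma^4}\Bigl\{\sing\Bigl(\Omega^*\prod_i\nu(x_i)\Bigr)+O\bigl(k^{-1/5}\sing(1)\bigr)\Bigr\}.
\end{equation}
Here $\nu=\E\nu_d$, and $\nu_d=\sum_{m\mid W}c_m(d)c_m/\varphi(m)$ is the indicator of $(x,W)=d$, normalized to have mean $1$.

Finally, we bound the singular series in \eqref{M} from below. Since $n$ is admissible, there are divisors $d_1=1,d_2,d_3,d_4\in A$ of $12$ with $\sum d_i^2\equiv n\pmod{24}$. Indeed, three terms from $\{0,1,4\}$ give each of $0,\dots,6$, and three terms from $\{0,1\}$ give each residue modulo $3$. We have $\prod\nu(x_i)\ge6^{-4}\prod\nu_{d_i}(x_i)$. The local factors of $\sing(\Omega\prod\nu_{d_i}(x_i))$ are as follows.
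\begin{itemize}
\item At $2$ and $3$, they equal $8$ and $3$, as one sees by solving for $x_1$.
\item At $5\le\ell\le w$, the component of each $\nu_{d_i}$ is $1-c_\ell/(\ell-1)$. So the factor is $\sing_\ell(1)+O(\ell^{-3/2})$ by Lemma \ref{local}(i). It is also at least $\ell^{-3}$ by Hensel's lemma, since every residue modulo $\ell$ is a sum of four non-zero squares by the Cauchy--Davenport theorem.
\item At $\ell>w$, the factor is $\sing_\ell(1)$ if $\ell\nmid DD'$, and $1-1/\ell$ otherwise, by \eqref{mass}.
\end{itemize}
By \eqref{DD}, the product is $\gg\sing(1)$ with an absolute constant. For $k$ large, \eqref{M} now gives $\mathfrak M\gg k^{-2}$.
\end{proof}

\begin{thm}\label{large}
There is an absolute constant $c>0$ with the following property. For any $0\le\eta<1/2$ and $\kappa\ge0$, there is $y_0(\eta,\kappa)\ge30$ such that, if $y\ge y_0(\eta,\kappa)$ and $P$ satisfies \eqref{dense} and \eqref{small}, then every admissible $n\ge y$ is a sum of four squares of elements of $A$.
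\end{thm}

\begin{proof}
By Propositions \ref{compare} and \ref{main}, $\mathcal T(F)>0$ for some $D,D'$. The function $F$ is supported on $A$.
\end{proof}

\begin{rmk}
If $P$ has upper density less than $1/2$ among the primes, then both hypotheses hold for suitable $\eta,\kappa,y$. So all large admissible integers are sums of four squares of elements of $A$. This fails at density $1/2$. If $P$ consists of $5$ and the primes congruent to $\pm2$ modulo $5$, then every sum of four such squares is congruent to $4$ modulo $5$.
\end{rmk}

\section{When $n$ is arbitrary}

In this section, we combine Theorem \ref{large} with the observation that the primes greater than $y$ play no role for $n\le y^2$.

\begin{thm}\label{stable}
Under the hypotheses of Theorem \ref{large}, let $P_0=P\cap[2,y]$. If $2\notin P$, then $S(P)=S(P_0)$. If $2\in P$, then $S(P_0)\le S(P)\le S(P_0)+1$.
\end{thm}

\begin{proof}
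Clearly $S(P)\ge S(P_0)\ge4$. Every $n\le y^2$ is a sum of at most $S(P_0)$ squares of elements of $A$, since the roots in any representation of $n$ are at most $y$. Let $n>y^2$.

First, assume that $2\notin P$. If $8\mid n$, we use induction and double the roots in a representation of $n/4$. If $n$ is admissible, we use Theorem \ref{large}. In the remaining case, $3\in P$ and $n\not\equiv1\pmod3$. Then one of $n-1$, $n-4$, $n-2$, $n-5$ is odd and congruent to $1$ modulo $3$. So six squares suffice, and $S(P_0)\ge S(3)=6$.

Now assume that $2\in P$. If $3\notin P$, then subtracting at most seven ones from $n$ leaves an admissible integer. So $11$ squares suffice, while $S(P_0)\ge S(2)=10$. If $3\in P$, then $4+23=27$ squares suffice in the same way. In this case, all available squares are congruent to $1$ modulo $24$. Since $266\equiv2\pmod{24}$ is not a sum of two squares, we have $S(P_0)\ge26$.
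\end{proof}

Together with the theorem of Kim and Oh, this gives the result announced in the introduction.

\begin{thm}\label{final}
There are absolute constants $c>0$ and $y_0$ such that the following holds for any $y\ge y_0$. Let $P$ be a set of primes having at most one element up to $y$, and suppose that $A(x)\ge x^{1-c/\log\log x}$ for all $x>y$.
\begin{itemize}
\item[(i)] If $2,3\notin P$, then every positive integer is a sum of at most four squares not divisible by any prime in $P$, with the single exception of $79$ when $5\in P$. Thus $S(P)=5$ if $5\in P$, and $S(P)=4$ otherwise.
\item[(ii)] If $3\in P$, then $S(P)=6$. If $2\in P$, then $S(P)$ is $10$ or $11$.
\end{itemize}
\end{thm}

\begin{proof}
The values of $S(P)$ follow from Theorem \ref{stable} with $(\eta,\kappa)=(0,1)$, together with \eqref{kimoh}, or with Lagrange's theorem if $P_0$ is empty. Let $5\in P$. By \cite{ko}, $79$ is the only integer up to $y^2$ that requires five squares. If $n>y^2$, then either $n$ is admissible, or $8\mid n$ and we may apply induction to $n/4>79$.
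\end{proof}

\begin{cor}
There is an absolute constant $C$ with the following property. Let $(m,30)=1$ and $r=\omega(m)+16$. If at most one prime factor of $m$ is less than or equal to $Z=\exp(C(\log\log r)^2)$, then every positive integer is a sum of at most four squares coprime to $m$.
\end{cor}

\begin{proof}
Let $P$ be the set of prime factors of $m$. Fix a large absolute $y\ge y_0$, and take $C\ge9/c$ so large that $Z\ge y$. We check \eqref{dense}. If $x>r^3$, then $A(x)\ge\pi(x)-x^{1/3}$.

Let $y<x\le r^3$. Konyagin and Pomerance \cite{kp} proved that, for $x\ge4$ and $2\le Z\le x$, at least $x^{1-\log\log x/\log Z}$ positive integers up to $x$ have no prime factor greater than $Z$. If $Z>x$, all of them have this property. Since $\log\log x\le2.1\log\log r$, there are at least $\frac12x^{1-c/(2\log\log x)}$ such integers in either case. Dividing out the powers of the one possible small prime factor of $m$ loses a factor $O(\log x)$. Hence \eqref{dense} holds, and Theorem \ref{final} applies.
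\end{proof}

\begin{rmk}\label{limit}
The right side of \eqref{dense} cannot be replaced by $x^\beta$ with $\beta<1/2$, even for finite $P$. Given a large $y$, let $Z$ be the first integer such that fewer than $\sqrt Z-1$ positive integers up to $Z$ have all their prime factors at most $y$. Let $P$ consist of the primes in $(y,Z]$. Then $A(x)\gg\sqrt x$ for all $x>y$. However, $(A(Z)+1)^4<Z^2$, so $S(P)>4$.

We have not been able to decide whether $A(x)\ge x^\beta$ suffices for some fixed $\beta<1$. The gain $2^L$ in \eqref{var} is limited by the maximal order of the divisor function, and this accounts for the shape of \eqref{dense}. We also leave open whether the value $11$ can occur in Theorem \ref{final}(ii), which is a question about sums of three squares.
\end{rmk}

\end{document}
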